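\documentclass[11pt]{article}
\usepackage[english]{babel}
\usepackage{a4wide}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\fin}{\hfill$\lozenge$}
\newcommand{\dn}{\mathord{\downarrow}}
\newcommand{\asm}{\mathsf{Asm}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\N}{\mathsf{N}}
\newcommand{\Pair}{\mathsf{P}}
\DeclareMathOperator{\id}{id}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\title{Slices and Right Adjoints for Internal\\ Partial Combinatory Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\centerline{\textsc{Abstract}}

{\footnotesize\noindent
A partial combinatory algebra (PCA) in a regular category determines a category of assemblies. J.~Zoethout proved that every slice of this category is the category of assemblies of an explicitly given PCA, and that computational density decides when an applicative morphism induces a functor with a right adjoint. We give short proofs of both theorems, from the definitions and in their original generality. The slice is a subcategory of the proposed category of assemblies, and one substitution in a term shows that it is full. The right adjoint is obtained by one application of density. The converse follows by delaying a computation, without passing through quasi-surjectivity.\par}

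\section{Introduction}

In a partial combinatory algebra (PCA), the same elements serve as programs and as data. The assemblies over a PCA are sets whose members are represented by such data, and their morphisms are the functions that some program implements. Stekelenburg \cite{wps} widened this setting by letting the algebra $A$ live in a category other than $\mathsf{Set}$, and by specifying the admissible programs through a filter $\phi$ of subobjects of $A$. Zoethout \cite{z} developed the theory of the resulting categories $\asm(A,\phi)$ over varying regular base categories.

The theorem that gives \cite{z} its title (Theorem 5.4 there) describes the slice over an assembly $I$: one slices the base category over $|I|$ and adds the realizability relation of $I$ to the filter. Closure under slicing had been established for Heyting base categories by Stekelenburg, by way of an axiomatic characterization of categories of assemblies (\cite{wps}; see also \cite{wps2}, Theorem 52). Zoethout's proof is direct. It finds a normal form for the members of the new filter, defines a functor in each direction, and compares both composites with the identity.

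The other main theorem of \cite{z}, and the one with the longest proof, is Theorem 6.11. It relates the existence of a right adjoint for the functor induced by an applicative morphism to computational density. Over $\mathsf{Set}$, this notion and this criterion are due to Hofstra and van Oosten \cite{hvo}. Johnstone \cite{ptj} found an equivalent condition, quasi-surjectivity, and further characterizations appear in \cite{fvo}. The proof in \cite{z} constructs the adjoint on objects and on arrows, and then a unit and a counit. For the converse, it derives quasi-surjectivity and appeals to an internal version of Johnstone's result.

Our aim is to prove both theorems with much less. We use the same objects as \cite{z}, but in neither case do we define a second functor on arrows. Three observations do the work. First, if $X\to I$ has a tracker, then we may substitute that tracker for the new generator of the filter, in any term. This makes the normal form unnecessary. Second, density is exactly what is needed to track the transpose of a morphism, so the universal property of the right adjoint can be checked at once. Third, a dummy argument makes any program total, and this lets us read off density directly from a counit.

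Section~\ref{sec:pca} contains the definitions and a standard abstraction lemma. Sections~\ref{sec:slice} and~\ref{sec:cd}, which are independent of each other, contain the two proofs, each followed by a comparison with the earlier argument. Numbers and comparisons refer to the October 2019 version of \cite{z}. No result on realizability is assumed. We use the internal logic of regular categories and toposes, and two facts from \cite{cwm} (Theorems IV.4.1 and IV.1.2). A full, faithful and essentially surjective functor is an equivalence. A functor $F$ has a right adjoint if and only if each object $Y$ of its codomain admits a \emph{universal arrow} $e\colon FGY\to Y$, meaning that every $g\colon FX\to Y$ equals $e\circ Fh$ for a unique $h\colon X\to GY$.

\section{PCAs and Assemblies}\label{sec:pca}

This section recalls the definitions of \cite{z}, Section 2, in a notation suited to calculation. Let $\mathcal{C}$ be a locally small regular category; statements about elements are to be read in its internal logic. Let $A$ be an inhabited object of $\mathcal{C}$ with a partial binary operation $(a,b)\mapsto ab$. We write $ab\dn$ if $ab$ is defined, and $abc$ for $(ab)c$. A \emph{term} $t(x_0,\dots,x_n)$ is built by this operation from variables among $x_0,\dots,x_n$.

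\begin{defi}
A \emph{family} over an object $Z$ is a subobject $\alpha\subseteq Z\times A$ whose projection to $Z$ is a regular epimorphism. We write $a\in\alpha(z)$ for $(z,a)\in\alpha$.
\begin{itemize}
\item[(i)] For an arrow $k\colon Z'\to Z$, the \emph{reindexing} $\alpha(k)$ is the pullback of $\alpha$ along $k\times\id_A$. An inhabited $U\subseteq A$ is a family over $1$, and we also write $U$ for its reindexing to any $Z$.
\item[(ii)] For families $\alpha,\beta$ over $Z$, we call $\alpha\cdot\beta$ \emph{defined} if $r\in\alpha(z)$ and $a\in\beta(z)$ entail $ra\dn$. It is then the family of all these pairs $(z,ra)$.
\item[(iii)] For expressions $s,s'$ built from families over $Z$ by application, $s\preceq s'$ means: if $s'$ is defined, then $s$ is defined and $s\subseteq s'$. \fin
\end{itemize}
\end{defi}

This is the usual calculus of inhabited subsets of a PCA (cf.\ \cite{hvo,fvo}), with a parameter in $Z$. The relation $\preceq$ is transitive, and application is monotone for it. Reindexing preserves inclusions and defined applications, so an inequality whose right-hand side is defined may be reindexed. We use these immediate facts without comment.

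\begin{defi}\label{def:pca}
A \emph{filter} is a set $\phi$ of inhabited subobjects of $A$ that is closed upwards and under defined applications. The pair $(A,\phi)$ is a \emph{PCA} if each term $t(x_0,\dots,x_n)$ has a \emph{realizer} $W\in\phi$. This means that for $w\in W$ and $a_0,\dots,a_n\in A$:
\begin{itemize}
\item[(a)] $wa_0\cdots a_{n-1}$ is defined;
\item[(b)] if $t(\vec a)$ is defined, then $wa_0\cdots a_n$ is defined and equal to it. \fin
\end{itemize}
\end{defi}

The least filter $\langle\mathcal{G}\rangle$ containing a set $\mathcal{G}$ of inhabited subobjects consists of the subobjects that contain some defined $t(\vec U)$, with $t$ a term and $\vec U$ in $\mathcal{G}$. Indeed, these form a filter by monotonicity, and they lie in every filter containing $\mathcal{G}$.

From now on, $(A,\phi)$ is a PCA.

\begin{lem}\label{lem:abs}
For a term $t(\vec y,x_0,\dots,x_n)$ and $\vec U$ in $\phi$, there is a $V\in\phi$, written $\lambda\vec x.t(\vec U,\vec x)$, such that for all families $\alpha_0,\dots,\alpha_n$ over any one object,
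\[V\alpha_0\cdots\alpha_{n-1}\text{ is defined}\qquad\text{and}\qquad V\alpha_0\cdots\alpha_n\preceq t(\vec U,\vec\alpha).\]
\end{lem}
\begin{proof}
Take $V=W\vec U$, where $W\in\phi$ realizes $t$. By (a), $W\vec U\alpha_0\cdots\alpha_{n-1}$ is always defined; in particular $V$ is defined, and so lies in $\phi$. Suppose that $t(\vec U,\vec\alpha)$ is defined, and let $u_j\in U_j$ and $a_i\in\alpha_i(z)$. By induction on $t$, the element $t(\vec u,\vec a)$ is defined and lies in $t(\vec U,\vec\alpha)(z)$. By (b), it equals $w\vec u\vec a$ for every $w\in W$.
\end{proof}

For example, put $\mathsf{K}_i=\lambda x_0x_1.x_i$, $\Pair=\lambda xyz.zxy$ and $\Pair_i=\lambda x.x\mathsf{K}_i$, for $i=0,1$. Then $\Pair\alpha_0\alpha_1$ is always defined, and
\begin{equation}\label{eq:pair}
\Pair_i(\Pair\alpha_0\alpha_1)\preceq\Pair\alpha_0\alpha_1\mathsf{K}_i\preceq\mathsf{K}_i\alpha_0\alpha_1\preceq\alpha_i.
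\end{equation}

\begin{defi}
An \emph{assembly} $X$ consists of an object $|X|$ of $\mathcal{C}$ and a family $E_X$ over $|X|$. A \emph{morphism} $X\to Y$ is an arrow $g\colon|X|\to|Y|$ that is \emph{tracked} by some $U\in\phi$, in the sense that $U\cdot E_X\preceq E_Y(g)$. \fin
\end{defi}

Identities are tracked by $\lambda x.x$, and if $U$ tracks $g$ and $V$ tracks $h$, then $\lambda x.V(Ux)$ tracks $h\circ g$. So we have a category $\asm(A,\phi)$.

\section{Slicing}\label{sec:slice}

In this section we prove the slice theorem. Fix an assembly $I$, and consider $|I|^\ast(A)$ in $\mathcal{C}/|I|$. Subobjects, pullbacks and images in $\mathcal{C}/|I|$ are computed in $\mathcal{C}$. So a family for $|I|^\ast(A)$ over an object $k\colon Z\to|I|$ is just a family for $A$ over $Z$, with the same application. In particular, the inhabited subobjects of $|I|^\ast(A)$ are the families over $|I|$, and we may form the filter
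\[\phi_I=\big\langle\,\{|I|\times U\mid U\in\phi\}\cup\{E_I\}\,\big\rangle.\]
If $W$ realizes a term, then so does $|I|\times W$. Hence $(|I|^\ast(A),\phi_I)$ is a PCA.

Its assemblies are the pairs $(X,k)$, where $X$ is an assembly over $(A,\phi)$ and $k\colon|X|\to|I|$ is any arrow of $\mathcal{C}$. A morphism $(X,k)\to(Y,l)$ is an arrow $g\colon|X|\to|Y|$ such that $l\circ g=k$ and
\[W(k)\cdot E_X\preceq E_Y(g)\quad\text{for some }W\in\phi_I.\]
Thus $\asm(A,\phi)/I$ is a \emph{subcategory} of $\asm(|I|^\ast(A),\phi_I)$. Its objects are those for which $k$ has a tracker, and its morphisms are those for which $W$ can be taken to be $|I|\times U$ with $U\in\phi$.

\begin{thm}[\cite{z}, Theorem 5.4]\label{thm:slice}
For every PCA $(A,\phi)$ over a regular category and every assembly $I$, the inclusion $\asm(A,\phi)/I\to\asm(|I|^\ast(A),\phi_I)$ is an equivalence.
\end{thm}
\begin{proof}
\emph{The inclusion is full.} Let $g\colon(X,k)\to(Y,l)$ be tracked by $W\in\phi_I$, and let $L\in\phi$ track $k\colon X\to I$. Then $W$ contains a defined $t(\vec U,E_I)$ with $\vec U$ in $\phi$. Put $V=\lambda x.\,t(\vec U,Lx)\,x\in\phi$. It tracks $g\colon X\to Y$, because
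\[V\cdot E_X\preceq t(\vec U,L\cdot E_X)\cdot E_X\preceq t(\vec U,E_I(k))\cdot E_X\preceq W(k)\cdot E_X\preceq E_Y(g).\]

\emph{The inclusion is essentially surjective.} Given $(X,k)$, put $X'=(|X|,\ \Pair\cdot E_I(k)\cdot E_X)$. By \eqref{eq:pair}, $\Pair_0$ tracks $k\colon X'\to I$, so $(X',k)$ lies in the subcategory. The identity of $|X|$ is tracked from $(X,k)$ to $(X',k)$ by $\Pair\cdot E_I\in\phi_I$, and in the other direction by $\Pair_1$.
\end{proof}

\begin{rem}
The assembly $X'$ is taken from \cite{z}. The substitution of $Lx$ for $E_I$ is in the spirit of functional completeness \cite{ls}. It replaces three steps of the earlier proof: the normal form for $\phi_I$ (\cite{z}, Lemma 5.3), the tracker that makes $X\mapsto X'$ a functor, and the isomorphism $X\cong X'$ inside $\asm(A,\phi)/I$. \fin
\end{rem}

\begin{rem}
The companion statement for small products (\cite{z}, Proposition 5.1) is immediate. Given PCAs $(A_i,\phi_i)$ over $\mathcal{C}_i$, equip the object $(A_i)_i$ of $\prod_i\mathcal{C}_i$ with the filter $\prod_i\phi_i$. Assemblies and trackers are then given coordinatewise. Choosing a tracker in each coordinate shows that the resulting category is $\prod_i\asm(A_i,\phi_i)$. \fin
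\end{rem}

\section{Computational Density}\label{sec:cd}

We now turn to right adjoints. Let $(A,\phi)$ and $(B,\psi)$ be PCAs over $\mathcal{C}$ and $\mathcal{D}$. A regular functor $p\colon\mathcal{C}\to\mathcal{D}$ carries the application of $A$ to an application on $p(A)$.

\begin{defi}
(Cf.\ \cite{z}, Definitions 3.1, 3.13 and 4.1.) An \emph{applicative morphism} $(p,f)\colon(A,\phi)\to(B,\psi)$ consists of a regular functor $p\colon\mathcal{C}\to\mathcal{D}$ and a family $f\subseteq p(A)\times B$ over $p(A)$ such that:
\begin{itemize}
\item[(i)] for some $T\in\psi$, if $aa'\dn$, $s\in T$, $b\in f(a)$ and $b'\in f(a')$, then $sbb'$ is defined and lies in $f(aa')$;
\item[(ii)] the image $f[W]\subseteq B$ lies in $\psi$ for every $W\in\langle\{p(U)\mid U\in\phi\}\rangle$.
\end{itemize}
It induces the functor $F=\asm(p,f)\colon\asm(A,\phi)\to\asm(B,\psi)$ given by $Fh=p(h)$ and
\[|FX|=p(|X|),\qquad E_{FX}=\{(x,b)\mid\exists a\,((x,a)\in p(E_X)\wedge b\in f(a))\}.\tag*{$\lozenge$}\]
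\end{defi}

If $V$ tracks $h$, then $\lambda x.\,T\cdot f[p(V)]\cdot x$ tracks $p(h)$, so $F$ is well defined. This is our only use of (i) and (ii).

Let $x\colon E_X\to|X|$ and $a\colon E_X\to A$ be the projections. For $U\in\psi$ and $g\colon p(|X|)\to|Y|$, unfolding the definition of $E_{FX}$ gives
\begin{equation}\label{eq:track}
U\text{ tracks }g\colon FX\to Y\quad\Longleftrightarrow\quad U\cdot f(p(a))\preceq E_Y(g\circ p(x))\ \text{ over }p(E_X).
\end{equation}

\begin{defi}
(Cf.\ \cite{z}, Definition 6.4.) Let $\mathcal{D}$ be a topos. We call $(p,f)$ \emph{computationally dense}, with \emph{witness} $\M\in\psi$, if for each $U\in\psi$ there is a $V\in\phi$ such that $V\cdot A$ is defined and the following holds in $\mathcal{D}$ for all $r\in p(V)$ and $a\in p(A)$. If $ub\dn$ for all $u\in U$ and $b\in f(a)$, then for all $m\in\M$ and $b'\in f(ra)$, the element $mb'$ is defined and equal to some such $ub$. \fin
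\end{defi}

The last condition is an inclusion between two subobjects of $p(V)\times p(A)$. Testing it on generalized elements, we obtain the equivalent form
\begin{equation}\label{eq:cd}
\M\cdot f(ra)\preceq U\cdot f(a)\qquad\text{for all arrows }r\colon Z\to p(V)\text{ and }a\colon Z\to p(A)\text{ of }\mathcal{D}.
\end{equation}
Here $ra\colon Z\to p(A)$ is the pointwise application, which exists since $V\cdot A$ is defined.

\begin{thm}[\cite{z}, Theorem 6.11]\label{thm:cd}
Let $(p,f)\colon(A,\phi)\to(B,\psi)$ be an applicative morphism, where $\mathcal{C}$ is regular and $\mathcal{D}$ is a topos, and let $F=\asm(p,f)$.
\begin{itemize}
\item[\textup{(i)}] If $(p,f)$ is computationally dense and $p$ has a right adjoint, then $F$ has a right adjoint.
\item[\textup{(ii)}] If $F$ has a right adjoint, then $(p,f)$ is computationally dense.
\end{itemize}
\end{thm}

\begin{proof}[Proof of \textup{(i)}]
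Let $\M$ be a witness, and let $p\dashv q$ with unit $\eta$ and counit $\varepsilon$. We construct a universal arrow to a given assembly $Y$ over $(B,\psi)$. Put
\[H=\{(y,a)\in|Y|\times p(A)\mid\forall m\in\M\ \forall b\in f(a)\ (mb\dn\wedge mb\in E_Y(y))\},\]
and let $E\subseteq q(|Y|)\times A$ be the pullback of $q(H)\subseteq q(|Y|)\times qp(A)$ along $\id\times\eta_A$. By transposition, an arrow $(y,a)\colon Z\to q(|Y|)\times A$ factors through $E$ exactly when $(\varepsilon\circ p(y),p(a))$ factors through $H$. That is,
\begin{equation}\label{eq:E}
(y,a)\text{ factors through }E\quad\Longleftrightarrow\quad\M\cdot f(p(a))\preceq E_Y(\varepsilon\circ p(y)).
\end{equation}
Let $j\colon|GY|\hookrightarrow q(|Y|)$ be the image of the first projection of $E$, so that $GY=(|GY|,E)$ is an assembly. Put $e=\varepsilon\circ p(j)$. By \eqref{eq:E} for the inclusion of $E$ itself, and by \eqref{eq:track}, $\M$ tracks $e\colon FGY\to Y$.

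Let $g\colon FX\to Y$ be tracked by $U$, let $\hat g\colon|X|\to q(|Y|)$ be its transpose, and take $V\in\phi$ for $U$ by density. Write $r,x,a$ for the projections from $V\times E_X$ to $V$, $|X|$ and $A$. By \eqref{eq:cd} and \eqref{eq:track},
\[\M\cdot f(p(ra))\preceq U\cdot f(p(a))\preceq E_Y(g\circ p(x))=E_Y(\varepsilon\circ p(\hat g\circ x)),\]
where we used $p(ra)=p(r)p(a)$. So $(\hat g\circ x,ra)$ factors through $E$, by \eqref{eq:E}. In particular, $\hat g\circ x$ factors through $j$. Now $x$ is a regular epimorphism, since $V$ is inhabited and $E_X$ is a family. Hence $\hat g=j\circ h$ for a unique $h\colon|X|\to|GY|$. That $(h\circ x,ra)$ factors through $E_{GY}$ says precisely that $V$ tracks $h$. Finally, the equation $\hat g=j\circ h$ is the transpose of $g=e\circ Fh$, so $e$ is universal.
\end{proof}

\begin{proof}[Proof of \textup{(ii)}]
Let $|S|$ be the object of inhabited subobjects of $B$, and let $E_S$ be the membership relation. Every family over an object $Z$ of $\mathcal{D}$ is then $E_S(c)$ for some $c\colon Z\to|S|$. Let $e\colon FGS\to S$ be a universal arrow, tracked by $\N$. We show that $\M=\lambda x.\N xx$ is a witness.

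Given $U\in\psi$, put $U'=\lambda xy.Ux$. By Lemma~\ref{lem:abs}, the family $U'\cdot f$ over $p(A)$ is defined, so it equals $E_S(c)$ for some $c\colon p(A)\to|S|$. Let $R$ be the assembly on $A$ whose family is the diagonal. Then $FR=(p(A),f)$, and $U'$ tracks $c\colon FR\to S$. Hence $c=e\circ p(h)$ for a morphism $h\colon R\to GS$. Let $V\in\phi$ track $h$. This means that $V\cdot A$ is defined, and that $(r,a)\mapsto(h(a),ra)$ maps $V\times A$ into $E_{GS}$.

Now let $r\colon Z\to p(V)$ and $a\colon Z\to p(A)$ be arrows of $\mathcal{D}$. Applying $p$ to the last statement shows that $(p(h)\circ a,ra)$ factors through $p(E_{GS})$. Reindexing \eqref{eq:track} for $\N$ and $e$ along this factorization gives
\[\N\cdot f(ra)\preceq E_S(e\circ p(h)\circ a)=E_S(c\circ a)=U'\cdot f(a).\]
Therefore
\[\M\cdot f(ra)\preceq\N\cdot f(ra)\cdot f(ra)\preceq U'\cdot f(a)\cdot f(ra)\preceq U\cdot f(a),\]
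which is \eqref{eq:cd}.
\end{proof}

\begin{rem}
The assemblies $GY$ and $S$, and the tracker $\M$ of $e$ in (i), are those of \cite{z}; the formula defining $H$ goes back to \cite{hvo}. In \cite{z}, density is applied once to make $G$ a functor and once more to construct the unit, each time with its own internal argument and transposed diagram. Both are instances of the one factorization in (i). Functoriality, naturality and the triangle identities then need no verification.

In (ii), one would like to transpose the map $a\mapsto U\cdot f(a)$. The obstacle is that its domain is a subobject of $p(A)$ that need not come from $\mathcal{C}$. Passing to $U'$, the familiar way of delaying evaluation in the $\lambda$-calculus, makes the domain all of $p(A)$, and the second $x$ in $\N xx$ resumes the computation. This removes the need for quasi-surjectivity and for its comparison with density (\cite{z}, Proposition 6.10, adapted from \cite{ptj}). Neither half of our proof uses pairing. \fin
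\end{rem}

We close by noting that the hypothesis on $p$ in (i) is necessary, for the formal reason that the base categories are reflective in the categories of assemblies.

\begin{cor}
In the situation of Theorem~\ref{thm:cd}, $F$ has a right adjoint if and only if $p$ has a right adjoint and $(p,f)$ is computationally dense.
\end{cor}
\begin{proof}
It remains to find a right adjoint of $p$, given $F\dashv G$. Over either PCA, let $\nabla Z$ be the assembly on $Z$ with the largest family. Every arrow $|X|\to Z$ is a morphism $X\to\nabla Z$, tracked by $\lambda x.x$. For $D\in\mathcal{D}$, let $Q=G\nabla D$, with counit $e\colon p(|Q|)\to D$. For every $X$, the map $h\mapsto e\circ p(h)$ is a bijection from morphisms $X\to Q$ to arrows $p(|X|)\to D$.

In particular, $e=e\circ p(h)$ for a morphism $h\colon\nabla|Q|\to Q$. This $h$ is also a morphism $Q\to Q$, so $h=\id$ by injectivity. Hence every arrow $Z\to|Q|$ is a morphism $\nabla Z\to Q$. The bijection for $X=\nabla Z$ now says that $e$ is a universal arrow from $p$ to $D$.
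\end{proof}

\begin{thebibliography}{9}

\bibitem{fvo} E.~Faber and J.~van Oosten. More on geometric morphisms between realizability toposes. \emph{Theory and Applications of Categories} 29 (2014), 874--895.

\bibitem{hvo} P.~Hofstra and J.~van Oosten. Ordered partial combinatory algebras. \emph{Mathematical Proceedings of the Cambridge Philosophical Society} 134 (2003), 445--463.

\bibitem{ptj} P.~T.~Johnstone. Geometric morphisms of realizability toposes. \emph{Theory and Applications of Categories} 28 (2013), 241--249.

\bibitem{ls} J.~Lambek and P.~J.~Scott. \emph{Introduction to Higher Order Categorical Logic}. Cambridge University Press, 1986.

\bibitem{cwm} S.~Mac Lane. \emph{Categories for the Working Mathematician}, second edition. Springer, 1998.

\bibitem{wps} W.~P.~Stekelenburg. \emph{Realizability Categories}. PhD thesis, Utrecht University, 2013. arXiv:1301.2134.

\bibitem{wps2} W.~P.~Stekelenburg. Categories of assemblies for realizability. arXiv:1307.0663, 2013.

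\bibitem{z} J.~Zoethout. Internal partial combinatory algebras and their slices. arXiv:1910.09816, October 2019. Published in \emph{Theory and Applications of Categories} 35 (2020), 1907--1952.

\end{thebibliography}

\end{document}
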